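# Exchange of Limits for the Contact Process: Why the Tree Threshold Is the Epidemic Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on a sparse random graph with a given degree distribution. If the number of vertices tends to infinity first and time second, the process is governed by the survival threshold $\lambda_1$ of a Galton–Watson tree. Nam, Nguyen, and Sly conjectured that the same threshold separates polynomial from exponential extinction times on the finite graph, and they proved the exponential half.

We prove the other half, for every degree distribution and every infection rate below $\lambda_1$. We first show that the range of the infection on the tree decays exponentially throughout the subcritical phase. We then carry this decay over to the graph by means of small witnesses.

## I. Introduction

### A. Motivation

In the contact process an infected vertex recovers at rate $1$ and transmits along each incident edge at rate $\lambda$. Let $G$ be the configuration model on $n$ vertices: the degrees are iid with law $\mu$, conditioned on an even sum, and the half-edges are matched uniformly. We assume the giant component condition $\sum_k k(k-2)\mu_k>0$. Infect every vertex and let $t_n$ be the extinction time.

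Locally, $G$ looks like a Galton–Watson tree with offspring law $p_k\propto(k+1)\mu_{k+1}$, whose mean $m$ exceeds $1$. Let $\lambda_1$ be the survival threshold of this tree. For $\lambda<\lambda_1$ the fraction of infected vertices vanishes if first $n$ and then time tends to infinity. What happens if we fix the graph and let the process run? Following [2], define
$$\lambda_c^-=\lim_{a\to\infty}\sup\{\lambda:\mathbb P(t_n\le n^a)\to1\},\qquad \lambda_c^+=\lim_{a\to0}\inf\{\lambda:\mathbb P(t_n\ge e^{an})\to1\}.$$
Bhamidi, Nam, Nguyen, and Sly [3] and Nam, Nguyen, and Sly [2] conjectured that
$$\lambda_c^-=\lambda_c^+=\lambda_1.\tag{1}$$

For regular graphs, (1) is due to Lalley and Su [5] and to Mourrat and Valesin [6]. In general, $\lambda_1>0$ if and only if $\mu$ has an exponential moment [3], [4], and in that case $\lambda_c^->0$ as well [3]. It is shown in [2] that
$$\lambda_c^-\le\lambda_c^+\le\lambda_1,\tag{2}$$
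and that the three thresholds agree to first order for concentrated degrees of large mean. Jahnel, Lüchtrath, and Mönch [7] ruled out exponentially long survival below $\lambda_1$, which gives $\lambda_c^+=\lambda_1$. Nguyen and Sly [8] studied the polynomial exponent of $t_n$ as $\lambda\to0$.

The inequality $\lambda_c^-\ge\lambda_1$ remains. Local convergence does not give it. A rare region with $O(\log n)$ vertices can hold the infection for a polynomial time, and during that time the infection travels far beyond the radius at which $G$ is a tree.

### B. Summary of Main Result

**Theorem 1 (Exchange of Limits).** *For every $\lambda<\lambda_1$ there is a $C$ such that $\mathbb P(t_n\le n^C)\to1$. Consequently, (1) holds.*

By contiguity [17], the same is true for the Erdős–Rényi graph of any mean degree $d>1$.

The proof needs a sharpness statement on the tree. Write $h^\lambda_H(x,z)$ for the probability that the process on a graph $H$, started from $x$, ever infects $z$. For the Galton–Watson tree $T$ with root $o$, let
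$$a_k(\lambda)=\mathbb E\sum_{|z|=k}h_T^\lambda(o,z),$$
where $|z|$ is the depth of $z$.

**Theorem 2 (Exponential Decay).** *Suppose that $p$ is not a point mass. For every $\lambda<\lambda_1$ there are $C$ and $\rho<1$ such that $a_k(\lambda)\le C\rho^k$.*

In view of [4]–[6], we assume from now on that $\mu$ has an exponential moment and that $p$ is not a point mass.

### C. Outline

Section II proves Theorem 2. We show that a slightly larger rate pays for lengthening a path at each of its bottlenecks. Since longer paths are more numerous, this forces decay. For regular trees the corresponding strict monotonicity is due to Lalley [9]. Our argument borrows the interpolation of Aizenman and Grimmett [10] and the counting in Kesten's pattern theorem [11]. It also uses Menshikov's principle that an unlikely connection has many pivotal points [12], and the splitting of variables in [13].

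Section III proves Theorem 1. The plan comes from the work of Korada and Urbanke [1] on iterative decoding. To control a process on a finite graph for all times, they extract a small *witness* that by itself explains the bad messages. They bound its size on the tree, and they use the FKG inequality and the sparseness of the graph to show that the rest does little harm. We do the same for the regions that retain the infection. Their conclusion concerns a fraction of the vertices. Ours concerns all of them, so the witness must preserve infection probabilities accurately.

## II. Exponential Decay on the Tree

### A. Definitions and Review

We use the graphical representation. Its *marks* are Poisson arrows on directed edges and Poisson recovery points on vertices. An infection path follows arrows and avoids recovery points. Reversing time preserves the law of the marks. We write $T_x$ for the subtree below $x$ and $T[r]$ for $T$ cut at depth $r$. An infected vertex infects a given neighbor with probability at least $\pi=\lambda/(1+\lambda)$.

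When we study the event $A$ that a target $z$ is reached, we remove the recovery points and outgoing arrows at $z$. Sometimes only certain *admissible* paths count. A potential mark is *pivotal* if its presence decides $A$. The *influence* of a family of marks is the probability of being pivotal, integrated against their intensity.

We use four standard facts about Poisson processes [14].

- The Mecke formula.
- The FKG inequality: an increasing and a decreasing event are negatively correlated.
- The Poincaré inequality: $\mathbb P(A)\mathbb P(A^c)$ is at most the total influence.
- Russo's formula: the derivative of $\mathbb P(A)$ in the logarithm of a rate is the corresponding influence, with a minus sign for recoveries.

Russo's formula applies because, on a finite graph, $A$ is decided after a time with an exponential tail.

Suppose that admissibility can be checked by a finite-valued mode carried along the path. Let $\eta_t$ be the set of (vertex, mode) pairs reached at time $t$, and let $\xi_t$ be the set of pairs from which $z$ is reached after time $t$. Then $A=\{\eta_t\cap\xi_t\ne\emptyset\}$. The set $\xi_t$ is independent of the past, and its law does not depend on $t$. We write $\xi$ for an independent copy.

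### B. Stretching an Edge

**Lemma 3 (Stretching).** *For $0<\lambda<\lambda'$ there is a $C_0$ with the following property. Let $T$ be a tree with root $o$, and let $L\ge1$. Let $x_1,\dots,x_s\neq o$ lie on the path from $o$ to $z$, at distance more than $L$ from each other and from $z$. Let $y_i$ be the parent of $x_i$.*

*Obtain $T'$ by replacing each edge $y_ix_i$ with a tree that joins $y_i$ to $x_i$ by at most $j_i$ edges, and whose new vertices contain a copy of $T_{x_i}[L]$ with root adjacent to $y_i$.*

*Suppose that, at rate $\lambda'$, the process on $T_{x_i}$ started from $x_i$ reaches depth $L$ with probability at most $e^{-C_0j_i^2}$. Then $h_T^\lambda(o,z)\le h_{T'}^{\lambda'}(o,z)$.*

*Proof.* By monotone convergence we may take the trees finite. Let $e^{5\epsilon}=\lambda'/\lambda$. Call the edges $y_ix_i$ *special* and all other edges *ordinary*.

*Step 1: Short visits go to the copy.* Let $T^+$ be $T$ with the copies attached at the $y_i$. Call a path admissible if, for each $i$, each of its sojourns in $T_{x_i}$ reaches depth $L$.

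Suppose first that each copy, including its attaching edge, shares its marks with the original. Every path from $o$ to $z$ in $T$ then gives an admissible path in $T^+$, by moving its shallow sojourns into the copies.

Making the marks independent can only increase the probability of an admissible path. Indeed, $\Phi(\eta)=\mathbb P(\eta\cap\xi\neq\emptyset)$ is harmonic for the independent system, and it is submodular. A shared mark therefore changes $\Phi$ by at most the sum of the changes caused by its two parts, so $\Phi$ is superharmonic for the shared system. Hence $h^\lambda_T(o,z)\le\mathbb P(A)$ with independent marks.

*Step 2: The special edges can be slowed down.* For $u\in[0,1]$ give ordinary arrows the rate $\lambda e^{\epsilon u}$ and recoveries the rate $e^{-\epsilon u}$. Give the $i$-th special edge the rate $\kappa_i=\lambda e^{-C'j_i^2u}$, where $C'$ is chosen in Step 3. Let $I_i$ be the influence of the marks in $T_{x_i}[L]$. We claim that
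$$\kappa_i\,\partial\mathbb P(A)/\partial\kappa_i\le 2I_i/(\pi C_0j_i^2).\tag{3}$$

Add an arrow $y_i\to x_i$ at time $t$, and let $E$ be the event that it is pivotal. Let $\zeta$ be the process in $T_{x_i}$ started from $(x_i,t)$ and stopped when it dies or reaches depth $L$. Let $\psi(\zeta)$ be the probability of the latter outcome from the current state. For a potential mark $\mathsf m$ during the lifetime of $\zeta$, let $\varphi_{\mathsf m}$ be the relative change of $\psi$ that it would cause. Set $\varphi_{\mathsf m}=0$ for other marks.

For recoveries, $-1\le\varphi_{\mathsf m}\le0$. For an arrow $x\to x'$ we have $0\le\varphi_{\mathsf m}\le1/\pi$, because $\psi$ is subadditive and $\psi(\{x\})\ge\pi\psi(\{x'\})$. Since $\psi$ is harmonic, $\int\varphi_{\mathsf m}\,d\mathsf m=0$.

On $E$ the process $\zeta$ reaches depth $L$, so $\log\psi$ increases by at least $C_0j_i^2$. Let $X$ be the set of marks. By $\log(1+\varphi)\le\varphi$ and the Mecke formula,
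$$C_0j_i^2\,\mathbb P(E)\le\mathbb E\Big[1_E\sum_{\mathsf m\in X}\varphi_{\mathsf m}\Big]=\int\mathbb E\big[(1_E(X+\mathsf m)-1_E(X))\varphi_{\mathsf m}\big]d\mathsf m.$$
The integrand is positive only if $\mathsf m$ is an arrow that creates $E$ or a recovery that destroys it. In both cases $\mathsf m$ and the added arrow are simultaneously pivotal in a configuration belonging to $A$.

In such a configuration, different pivotal arrows $y_i\to x_i$ start processes $\zeta$ with disjoint lifetimes. This is because a successful path uses all of them and reaches depth $L$ between any two. Integrating over $t$ therefore charges each pivotal $\mathsf m$ at most once, which gives half of (3). For arrows $x_i\to y_i$, run $\zeta$ backward in time and argue in the same way.

The trees $T_{x_i}[L]$ are disjoint. So if $C_0\ge2C'/(\pi\epsilon)$, then $\mathbb P(A)$ is nondecreasing in $u$.

*Step 3: The special edges can be removed.* Take the rates at $u=1$ and drop the admissibility rule of Step 1. Call the ordinary arrows of $T^+$ *blue*. Add the remaining edges of $T'$, and add red arrows so that every edge of $T'$ has total rate $e^\epsilon$ times the blue rate. Give each special arrow a *license* with probability $\beta$.

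A *burst of length $l$* is a piece of path that starts with a licensed arrow, lasts for the integer time $l$, contains exactly $l$ special arrows, and otherwise uses only blue arrows. Now call a path admissible if it is a concatenation of bursts and of pieces in $T'$.

For $\beta=1$ every successful path of Step 2 is admissible. From its first special arrow, at time $t$, take the least $l\ge1$ such that $[t,t+l)$ contains at most $l$ of its special arrows, and repeat. (The path rests at $z$ after arriving.) For $\beta=0$ only paths in $T'$ are admissible.

Let $\beta=1-u$, multiply the blue and red rates by $e^{\epsilon u}$, and multiply the recovery rate by $e^{-\epsilon u}$. Let $I$ be the influence of the ordinary arrows and the recoveries. It suffices to prove that $\partial_\beta\mathbb P(A)\le\epsilon I$, since the final ratio of infection to recovery rate is $\lambda'$.

A path of at most $j$ edges is crossed in time $1-e^{-\epsilon}$ with probability at least $e^{-Cj^2}$. Choose $C'$ so that $\kappa_i\le\epsilon_1e^{-Cj_i^2}$, with $\epsilon_1$ small.

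Suppose that the license of an arrow added at time $t$ on the $i$-th special edge is pivotal. Then $A$ fails without the arrow, and the tail of the arrow is reached admissibly at time $t$. Moreover, for some $l$ the arrow starts a burst that ends in the set $S$ of vertices having an admissible continuation from time $t+l$.

Let $\mathcal R$ be the part of the graph within $l$ special edges of the $i$-th one. Condition on the marks outside $\mathcal R\times(t,t+l)$, and let $q$ be the conditional probability of such a burst. There are at most $2^l$ possible sequences of special edges, and the possible crossing times form a simplex of volume at most $e^l$. Hence
$$\kappa_iq\le(2e\epsilon_1)^l\sup\prod_{a=1}^le^{-Cj_{i_a}^2}q_a.$$
Here the supremum is over sequences $(i_a)$ and crossing times, and $q_a$ is the probability of the blue connection that follows the $a$-th crossing.

With both colors, each of these connections has probability at least $q_a$ in a time shorter by the factor $e^{-\epsilon}$. The time saved is $l(1-e^{-\epsilon})$, and we spend it on the $l$ detours in $T'$. The supremum is therefore a lower bound for the conditional probability of $A$, whatever the special arrows are.

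By FKG, the burst and $A^c$ are negatively correlated. Now condition also on the special arrows and apply the Poincaré inequality. The contribution of this arrow and this $l$ to $\partial_\beta\mathbb P(A)$ is at most $(2e\epsilon_1)^l$ times the influence of the ordinary arrows and recoveries in $\mathcal R\times(t,t+l)$. Summing over $i$ and both directions, and integrating over $t$, we get
$$\partial_\beta\mathbb P(A)\le C\sum_{l\ge1}l^2(2e\epsilon_1)^l\,I\le\epsilon I.\qquad\blacksquare$$

### C. Counting Stretched Paths

Describe a path $v_0,\dots,v_k$ from the root by a *word* $\omega$ of $k$ *letters*. The letter at $v_i$ records the number of children of $v_i$, which child continues the path, and the subtrees of the other children. Summing over the choice of child defines a measure $W$ on letters, of total mass $m$. With $h^\lambda(\omega)=h^\lambda(v_0,v_k)$ we have $a_k(\lambda)=\int h^\lambda\,dW^k$.

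**Lemma 4 (No Growth).** *If $\lambda<\lambda_1$, then $a_k(\lambda)\le1$ for all $k$.*

*Proof.* Suppose that $a_k>1$. After cutting all letters at a large depth $D$, the integral still has a value $a>1$. By the strong Markov property, $h(\omega\omega')\ge h(\omega)h(\omega')$. Count the vertices at depth $jk+D$ that are reached by a path that has not visited this depth before. Their expected number is at least $a^j(m\pi)^D$, which exceeds $1$ for large $j$. Restarting in their subtrees gives a supercritical branching process. So the infection survives, a contradiction. ∎

Fix $\lambda<\lambda'<\lambda''<\lambda_1$, and let $C_0$ work in Lemma 3 for both consecutive pairs. Let $k_*$ be the least positive integer in the support of $p$. If $p_0=0$, let $T_*$ be the $k_*$-ary tree. Otherwise let $T_*$ be a ray with $k_*-1$ leaves attached to each vertex. Every infinite Galton–Watson tree contains $T_*$ at its root, so the process on $T_*$ dies out at rate $\lambda''$.

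Let $k^*$ be an element of the support larger than $k_*$, if there is one. Otherwise let $k^*=k_*$; in that case $p_0>0$ and $k_*\ge2$.

**Definition 5 (Rich and Bare Letters).** A letter is *rich* if it has $k^*$ children and all its side subtrees are infinite. Choose $j_0\ge2$ with $W(\text{rich})^2m^{j_0-2}\ge2$. Then choose $L_0>j_0$ so that, at rate $\lambda''$, depth $L_0$ of $T_*$ is reached with probability at most $e^{-C_0(j_0+1)^2}$.

A letter is *bare* if it agrees with a letter of a ray of $T_*$ down to depth $L_0$. A *run* is a maximal string of more than $L_0$ bare letters that does not start the word. Let $\nu(\omega)$ be the number of runs. ◊

Both kinds of letter have positive mass. A rich letter is not bare, and together with the next path vertex it contains $T_*$.

**Lemma 6 (Runs Are Costly).** $\int2^{\nu}h^{\lambda'}dW^k\le k+1$.

*Proof.* Before every run, insert a block of $j_0$ letters whose first and last letters are rich. Lemma 3 applies with $L=L_0$, so the new word $\omega'$ satisfies $h^{\lambda''}(\omega')\ge h^{\lambda'}(\omega)$. The available blocks have mass at least $2$ per run. No run is created or destroyed, so $\omega$ and the blocks can be read off from $\omega'$. The integral is therefore at most $\sum_{s=0}^ka_{k+j_0s}(\lambda'')\le k+1$. ∎

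*Proof of Theorem 2.* We show that, apart from a set of exponentially small mass, every word allows runs to be inserted in exponentially many ways. Lemma 6 then gives the decay.

Let $d_i$ be the distance from $v_i$ to the nearest vertex of its letter that has fewer children than the maximum allowed by $p$. If $p$ has unbounded support, then $d_i=0$. Otherwise $d_i$ has a doubly exponential tail. Put
$$j_i=d_i+L_0+5,\qquad\theta_i=e^{-C_0j_i^2}.$$
For a suitable $C_1$, the words with $\sum_ij_i^2>C_1k$ have mass at most $e^{-k}$.

We choose constants $b$, $\epsilon$, $L>2b$, and $V$, in this order. A site $0<i<k-L$ is

- *narrow* if $d_i<L$, the tree $T_{v_i}[L]$ has at most $V$ vertices, and the process on $T_{v_i}$ at rate $\lambda'$, started from $v_i$, reaches depth $L$ with probability at most $\theta_i$;
- *open* if that process reaches $v_{i+2b}$ with probability at least $\theta_i/2$.

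Suppose that such a site is neither. Then $d_i\ge L$, or the process confined to the $2b$ letters starting at $v_i$ reaches depth $L$ with probability more than $\theta_i/2$, or $T_{v_i}[L]$ has more than $V$ vertices. Under $W/m$ the letters are iid. The first two events depend on $2b$ letters, and their probability vanishes as $L\to\infty$ because $\lambda'<\lambda_1$. The third depends on $L$ letters, and its probability vanishes as $V\to\infty$. By a Chernoff bound on residue classes, we can choose $L$ and $V$ so that the words with more than $\epsilon k$ such sites have mass $O(e^{-k})$. Two cases remain.

*Case 1: At least $\epsilon k$ sites are narrow.* Select $\epsilon k/(L+1)$ of them at mutual distances more than $L$. Before a selected site $i$ we may insert the following block.

Its first $d_i+1$ letters contain a copy of $T_{v_i}[L]$, rooted at the first vertex of the block. The new path runs inside this copy to the vertex that defines $d_i$. That vertex is given a larger admissible number of children, and the path leaves through a new child. Then come one rich letter, $L_0+1$ bare letters, and one rich letter.

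There are finitely many possible copies, so these blocks have mass at least some $c_1>0$. By Lemma 3, inserting blocks at any subset of the selected sites gives a word $\omega'$ with $h^{\lambda'}(\omega')\ge h^\lambda(\omega)$.

To undo the insertions it is enough to know which runs were inserted, and the value $d_i<L$ for each. If each insertion gets the weight $1/L$, the total weight of the ways of producing $\omega'$ is thus at most $2^{\nu(\omega')}$. Since $\omega'$ has length $O(k)$, Lemma 6 gives
$$(1+c_1/L)^{\epsilon k/(L+1)}\int_{\text{Case 1}}h^\lambda\,dW^k=O(k^2).$$

*Case 2: All but $3\epsilon k$ sites are open, and $\sum_i j_i^2\le C_1k$.* Split the sites into intervals of length $b$. Call an interval *clean* if all its sites are open. For small $\epsilon$ there are at least $k/(2b)$ clean intervals. In each of them choose one site, and insert before it one rich letter, $L_0+1$ bare letters, and one rich letter.

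We bound $h^{\lambda'}(\omega')$ from below by restarting the process at each chosen site $i$. If the next interval is clean, the next block is reached with probability at least $\theta_i/2$. We make all other steps one at a time, at a cost $\pi$ each. Summed over the choices and integrated over the blocks, $h^{\lambda'}(\omega')$ is at least
$$\pi^{Cb(\epsilon k+1)}\prod_{\text{clean }\mathcal I}\Big(c_2\sum_{i\in\mathcal I}\theta_i\Big)\ge\pi^{Cb(\epsilon k+1)}(c_2b)^{k/(2b)}e^{-C_0C_1k/b}.$$
Here $c_2>0$ does not depend on $b$, and we used Jensen's inequality in each interval. Choose $b$ with $c_2b\ge e^{2C_0C_1+4}$, and then $\epsilon$ so small that the right side is at least $e^{k/b}$ for large $k$. Each $\omega'$ arises in at most $2^{\nu(\omega')}$ ways. By Lemma 6 the words of Case 2 have mass $O(k^2e^{-k/b})$. ∎

### D. Consequences

From now on fix $\lambda<\Lambda<\lambda_1$. Quantities without a superscript refer to the rate $\Lambda$, and $\rho$ is the constant of Theorem 2 at this rate. Let $\mathbb T$ be the tree whose root has offspring law $\mu$ and whose other vertices have offspring law $p$. It satisfies the mass transport principle [15].

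**Lemma 7 (Both Directions).** *In $T$ and in $\mathbb T$,*
$$\mathbb E\sum_{|z|=k}\big(h(o,z)+h(z,o)\big)\le C\rho^k.$$

*Proof.* Let $F_l(T)=\sum_{|z|=l}h(z,o)$, where each term is computed without the descendants of $z$. Reversing the word shows that $\mathbb EF_l\le a_l$. For $k\le D\le k+l$,
$$F_{k+l}(T)\ge\sum_{|w|=k}h_{T[D]}(w,o)F_l(T_w).$$
Given $T[k]$, both factors are increasing in $T_w$. By FKG,
$$\mathbb EF_{k+l}\ge\mathbb EF_l\cdot\mathbb E\sum_{|w|=k}h_{T[D]}(w,o).$$
Iterating and using Theorem 2, the last factor is at most $\rho^k$. Let $D\to\infty$. This proves the claim for $T$. Applied to the subtrees of the root, it bounds the sum of $h(z,o)$ in $\mathbb T$. Mass transport gives the other direction. ∎

For a rooted tree $H$, let $\chi_H(a,L)$ be the probability that the process started from all of $H[a]$ reaches depth $L$. Let $\tau(H)$ be the mean extinction time from the root. By time reversal, $\tau(H)$ is also the mean total time for which the root is infected when all vertices start infected.

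**Lemma 8 (Tails).** *In $T$ and in $\mathbb T$, $\mathbb E\chi(a,L)\le Ce^{Ca}\rho^{L/2}$ and $\mathbb P(\tau>M)\le CM^{-c}$.*

*Proof.* It suffices to treat $\mathbb T$, since $T$ is the subtree of a child of its root. Let $F(z)$ be the probability that the process from $z$ travels distance $L-a$. Then
$$\mathbb E\chi(a,L)\le\mathbb E\sum_{|z|\le a}F(z)=\mathbb E\big[F(o)\,\#\mathbb T[a]\big].$$
Cauchy–Schwarz and Lemma 7 give the first claim.

Let $a$ be a small multiple of $L$, and let $t=e^{CL}$ with $C$ large. Let $\phi$ be the probability that, from full infection, the root is infected at some time after $t$. Initial infections below depth $a$ contribute $O(\rho^a)$ to $\mathbb E\phi$. For the others there are three cases.

- If the tree is infinite, a process alive within depth $L$ reaches depth $L$ in the next $2L$ time units with probability $e^{-O(L)}$. So it survives until $t$ with probability at most $\chi(a,L)+e^{-L}$.
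- If the tree has at most $L$ vertices, the process dies in each time unit with probability $e^{-O(L)}$.
- A finite tree with more than $L$ vertices has probability $O(e^{-cL})$, as $m>1$.

Thus $\mathbb E\phi\le Ce^{-cL}$. The strong Markov property, applied on finite truncations, gives $\tau\le t/(1-\phi)$. Markov's inequality for $\phi$ finishes the proof. ∎

## III. Extinction on the Graph Based on Witnesses

### A. Scales

Let $K$ be a large power of two. Constants $c,C$ do not depend on $K$ unless we say so. A *scale* is a power of two $g\in[g_0,g_{\max}]$. Here $g_0$ is a large constant, chosen after $K$, and $g_{\max}$ is the largest power of two not exceeding $K^{-1}\log n$. The scale of a vertex $v$ is the largest $g$ for which the ball $B(v,g)$ is a tree.

Until Section III-F we fix $g$ and set
$$r_i=K^{i-6}g\quad(1\le i\le5),\qquad\ell=K^2g,$$
$$M=\rho^{-r_2/10},\qquad\theta=\rho^{r_3/2},\qquad J=K^7,\qquad Q=(J+1)^{K^7+1}.$$
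Thus $e^{-cr_{i+1}}$ beats $e^{Cr_i}$, while $J$ and $Q$ are constants.

For a set of vertices, $|\cdot|$ counts its vertices and their half-edges. All expectations are restricted to the typical degree sequences described in Appendix A. Call $y$ *relevant* if $g=g_{\max}$ or $B(y,4\ell)$ contains a cycle. By that appendix, for every $q$ and every $r\le r_5$,
$$\mathbb E\sum_{y\text{ relevant}}|B(y,r)|^q\le C_q\,e^{C_2qr/2+C\ell},\tag{4}$$
where $C_2$ depends only on $\mu$.

### B. Pruning

We first show that long excursions into a harmless subtree can be discarded. For a rooted tree $H$, let $f(H)$ be the probability that, from full infection, some path visits depth $r_4$ and later the root. The strong Markov property gives
$$\tau(H)\le\tau(H[r_4])+f(H)\tau(H).\tag{5}$$

**Lemma 9 (Pruning).** *Let $H$ be a finite rooted tree. Let $H_i=H_{w_i}$ be disjoint subtrees that do not contain $z$. Obtain $R$ by replacing each $H_i$ with $H_i[r_4]$. Suppose that two rates $\lambda_a<\lambda_b$ satisfy*
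$$32\lambda_a^2\sum_if^{\lambda_b}(H_i)\,\tau^{\lambda_b}(H_i)^2\le1-\lambda_a/\lambda_b\le1/2.$$
*Then $h^{\lambda_a}_H(x,z)\le h^{\lambda_b}_R(x,z)$ for $x$ outside the $H_i$. For $x\in H_i[r_3]$ the same holds with $\chi^{\lambda_a}_{H_i}(r_3,r_4)$ added on the right.*

*Proof.* Let $y_i$ be the parent of $w_i$. Take infection rate $\lambda_a$ and recovery rate $\delta\in[\lambda_a/\lambda_b,1]$. License each arrow $y_i\to w_i$ with probability $\beta$. A path is admissible if each of its sojourns in an $H_i$ that visits depth $r_4$ begins with a licensed arrow. For $\beta=1$ this only restricts an initial sojourn, which accounts for the term $\chi$.

Let $q_i(s)$ be the probability of a path in $H_i$ from $(w_i,0)$ to $(w_i,s)$ through depth $r_4$. A pivotal license at time $t$ starts such a sojourn, which ends with an arrow to $y_i$ at some time $t+s$. Apply the Mecke formula to that arrow. Then apply FKG to the marks in $(t,t+s)$, where the sojourn is increasing and $A^c$ is decreasing. This gives
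$$\partial_\beta\mathbb P(A)\le\lambda_a^2\sum_i\int_0^\infty\!\!\int_0^\infty q_i(s)\,\mathbb P(y_i\in\eta_t\cap\xi,\ \eta_{t+s}\cap\xi=\emptyset)\,dt\,ds.$$
On the last event, $\eta\cap\xi$ becomes empty during $(t,t+s]$. The integral of its probability over $t$ is therefore at most $s$ times the expected number of times at which this set becomes empty. That number is the influence of the recoveries, $-\delta\,\partial_\delta\mathbb P(A)$.

Let $\sigma(t)$ be the probability of a path in $H_i$ from $(w_i,0)$ to time $t$, and let $\sigma'(t)$ be the probability of such a path through depth $r_4$. Splitting a sojourn at its midpoint gives $q_i(s)\le2\sigma(s/2)\sigma'(s/2)$. Also $t\sigma(t)\le\tau$, and $\int\sigma'\le f\tau$ by time reversal. Hence $\int sq_i(s)\,ds\le8f\tau^2$ at the current rates. After rescaling time, this is at most $32f^{\lambda_b}(\tau^{\lambda_b})^2$.

So $\mathbb P(A)$ does not decrease along the segment from $(\beta,\delta)=(1,1)$ to $(0,\lambda_a/\lambda_b)$. ∎

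### C. Witness

A rooted tree $H$ is *sticky* if $\tau(H[r_4])>M$ or $\chi_H(r_3,r_4)>\theta$. It belongs to the class $\mathcal B$ if it is sticky or has a vertex $z$ with $|z|\ge r_3$ and $h_H(z,o)>\theta$. Both properties are increasing. By Lemmas 7 and 8, in $T$ and in $\mathbb T$,
$$\mathbb P(\mathcal B)\le e^{-cr_2}.\tag{6}$$

**Definition 10 (Witness).** Let $\gamma$ be a self-avoiding path from $w$ to $z$, of length $|\gamma|\le\ell$, in a subgraph $G'\subseteq G$. Let $H\supseteq\gamma$ be a tree rooted at $w$. A vertex is a *checkpoint* if its depth is a multiple of $r_1$.

A *skeleton* for $\gamma$ in $H$ is the union $\Gamma$ of $\gamma$ and at most $Q$ paths from $w$ to checkpoints of depth at most $\ell$, such that $H_y\in\mathcal B$ for every checkpoint $y\in\Gamma\setminus\gamma$.

A *witness* for $\gamma$ is a subtree $H\subseteq G'$ with at most $e^{3C_2r_4}$ vertices, all within $H$-distance $2r_4$ of a skeleton. Let $\hat h_{G'}(\gamma)$ be the maximum of $h_H(w,z)$ and $h_H(z,w)$ over all witnesses. ◊

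*Discussion:* Each extra branch of a skeleton is justified by the witness itself. For this reason a typical tree has only boundedly many skeletons for a given path, and a first moment over witnesses loses only a constant factor.

**Lemma 11 (Counting Witnesses).** *For $k\le\ell$,*
$$\mathbb E\sum_{|\gamma|=k}\hat h_G(\gamma)\le C_K\,n\rho^k.$$
*If the sum is restricted to paths whose first vertex $w$ has a cycle in $B(w,2g)$, the bound is $e^{Cg}\rho^k$. The expected number of roots of sticky subtrees of $G$ is at most $Cne^{-cr_2}$.*

The proof is in Appendix B.

### D. Randomization

**Definition 12 (Suspects and Successors).** A vertex $u$ is *$s$-suspect* in $G'$ if it is the root of a sticky subtree of $G'$ with at most $e^{3C_2r_4}$ vertices, or if
$$\sum_{\gamma\text{ from }u,\ r_2\le|\gamma|\le\ell}\rho^{-|\gamma|/2}\,\hat h_{G'}(\gamma)\ge s.$$
It is an *$s$-successor* of $y$ if it is at $G'$-distance $r_1$ from $y$ and is $s$-suspect in $G'\setminus B_{G'}(y,r_1-1)$.

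Start from the vertices of $\gamma$ and take at most $K^7$ steps to $s$-successors. Let $U^s_{G'}(\gamma)$ be the $2r_4$-neighborhood in $G'$ of all vertices so obtained. We omit $s$ when $s=1$. ◊

**Definition 13 (Regular Vertices).** A vertex $v$ is *regular* if every $y\in B(v,2\ell)$ satisfies the following.

- (R1) $|B(y,r)|\le e^{C_2r}$ for $r_1\le r\le r_5$.
- (R2) No subtree of depth $r_1$ rooted at $y$ has $J$ leaves at that depth which are all $\frac12$-suspect in $G$ with these $J$ leaf edges removed. ◊

By (R2), such a $y$ has fewer than $J$ $\frac12$-successors in any subgraph. So for a path $\gamma$ from a regular vertex, and for every $G'$ that contains it,
$$|U_{G'}^{1/2}(\gamma)|\le e^{Cr_4}.\tag{7}$$

To make chosen edges independent of a witness, we resample them, in the spirit of [16]. Flag each half-edge independently with probability $\alpha=e^{-4C_2r_4}$. Obtain $G^\circ$ by cutting all edges that have a flag. Call a half-edge *loose* if it is not flagged but its partner is. Given $G^\circ$ and the flags, the loose half-edges are exchangeable as partners of the flagged ones.

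Let $N$ be the number of half-edges. Except with probability $e^{-\sqrt n}$, at least $\alpha N/2$ of them are loose. A given witness, or a given path of length $O(\ell)$, survives in $G^\circ$ with probability $1-o(1)$ as $g\to\infty$. By Markov's inequality for the lost part of the sum, an $s$-suspect vertex remains $s/2$-suspect with probability $1-o(1)$.

**Lemma 14 (Regularity).** *With probability at least $1-e^{-cr_2}$, all vertices of scale $g$ are regular.*

*Proof.* Every $y$ in question is relevant, so (R1) follows from (4) with $q$ large.

By Lemma 11 and Markov's inequality, at most a fraction $e^{-cr_2}$ of the vertices are $\frac14$-suspect in $G$, except with probability $e^{-cr_2}$. By Cauchy–Schwarz the same holds for their half-edges, with a smaller $c$. Let $P$ be the probability that this bound holds and (R2) fails at one of our $y$.

Fix a subtree that violates (R2). If $g<g_{\max}$, then $B(y,3\ell)$ contains a cycle. Extend the subtree to a spanning tree of this ball, of depth at most $4\ell$. A non-tree edge and the two tree paths leading to it use at most two of the leaf edges. So in all cases we can choose $J-2$ leaf edges whose removal leaves $y$ relevant.

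With probability at least $\alpha^{J-2}/2$, all of the following happen:

- The inner halves of these edges are flagged, and their outer halves are loose.
- The inner halves lie in $B_{G^\circ}(y,r_1)$, and $y$ is relevant in $G^\circ$.
- The outer halves lie at $\frac14$-suspects of $G^\circ$.
- There are at least $\alpha N/2$ loose half-edges, and at most a fraction $Ce^{-cr_2}$ of them lie at such suspects.

By (4), the expected number of choices of a relevant $y$ and $J-2$ flagged half-edges near it is at most $C_J\alpha^{J-2}e^{C(Jr_1+\ell)}$. Given flags and a graph $G^\circ$ with the last property, these half-edges all have loose suspect partners with probability at most $(Ce^{-cr_2})^{J-2}$. Therefore
$$P\le C_J\exp(CK^2g-cK^3g)\le e^{-g}.\qquad\blacksquare$$

Consider a path $\gamma$ from a regular vertex $v$, and an edge $e\notin\gamma$ from the end of $\gamma$ to a vertex $u$. Call $(\gamma,e)$ *closing* if

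- (a) $|\gamma|\ge r_5$ and $u\in U_{G-e}(\gamma)$, or
- (b) $|\gamma|\ge g$ and $u\in B_{G-e}(v,r_5)$.

**Lemma 15 (Closing Edges).** $\ \mathbb E\sum_{(\gamma,e)\text{ closing}}\hat h_{G-e}(\gamma)\le e^{-cr_5}$.

*Proof.* Take a pair of type (a). With probability at least $\alpha/2$, all of the following happen: the first half of $e$ is flagged, its second half is loose, the best witness survives, $u\in U^{1/2}_{G^\circ}(\gamma)$, and at least $\alpha N/2$ half-edges are loose.

By (7) we need only count paths for which $U^{1/2}_{G^\circ}(\gamma)$ has size at most $e^{Cr_4}$. This also bounds the degree of the end of $\gamma$. Given $G^\circ$ and the flags, a flagged half-edge has a loose partner in this set with probability at most $2e^{Cr_4}/(\alpha N)$. So type (a) contributes at most
$$\frac{e^{Cr_4}}{\alpha^2N}\,\mathbb E\sum_{|\gamma|\ge r_5}\hat h_G(\gamma)\le e^{Cr_4}\rho^{r_5}.$$
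The same argument with $B_{G^\circ}(v,r_5)$ bounds type (b) by $e^{Cr_5}\rho^g$. ∎

### E. The Stopped Computation Tree

Let $v$ be a regular vertex of scale $g$. Consider the tree of non-backtracking walks from $v$. We call its elements *nodes*, and the *image* of a node is its last vertex. We stop the tree at *terminal* nodes. The extension of $\gamma$ by an edge $e$ to a vertex $u$ is terminal if it has length $\ell$, or if
$$|\gamma|\ge r_5\quad\text{and}\quad u\in B(v,r_5)\cup U_{G-e}(\gamma).$$
Let $\mathcal T$ be the finite tree of non-terminal nodes.

These nodes are self-avoiding paths. A node of depth at most $r_5$ shares its image with no other node of $\mathcal T$. Since $B(v,g)$ is a tree, every terminal node of length less than $\ell$ comes from a closing pair. We say that a set of nodes is *embedded* if their images are distinct.

We need one geometric fact.

(G) *A node at least $r_1$ levels below a node $y$ has its image at $G$-distance at least $r_1$ from the image of $y$.*

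Suppose not. On the way down from $y$, take the first node whose $G$-distance from $y$ is less than both $r_1$ and its distance in $\mathcal T$. By minimality, a shortest path to it avoids its last edge $e$. So its image lies in $U_{G-e}(\gamma)$, where $\gamma$ is its parent. If its depth exceeds $r_5$, it is terminal. Otherwise $B(v,g)$ contains a cycle. Both are impossible.

Give a node $w$ of depth $j$ the rate $\lambda_w=\lambda+j/\ell^2$, which is less than $\Lambda$. Call $w$ *bad* if $\mathcal T_w$ is sticky, or if $h^{\lambda_w}(z,w)>2\theta$ for some $z$ at least $r_3$ levels below $w$. Otherwise call it *good*.

The *kernel* of $w$ is the connected set of bad nodes of $\mathcal T_w$ that contains $w$. It is empty if $w$ is good. The *frontier* consists of the good children of the kernel, or of $w$ alone if $w$ is good. Let $R(w)$ be $\mathcal T_w$ cut $r_4$ levels below the frontier. It always contains $\mathcal T_w[r_4]$. For $z\in\mathcal T_w$, let $R(w,z)$ be the path from $w$ to $z$, together with $R(y)$ for each child $y$ of a path node that is not itself on the path.

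**Lemma 16 (Construction of the Witness).** *Every node $w$ has the following properties.*

1. *$R(w)$ and all $R(w,z)$ are embedded.*
2. *If $w$ is bad, then $R(w)\in\mathcal B$, and $w$ is suspect in the image of $R(w)$.*
3. *$R(w,z)$ is a witness for the path from $w$ to $z$, and $h^{\lambda_w}_{\mathcal T_w}\le h_{R(w,z)}$ between $w$ and $z$, in both directions.*
4. *If $w$ is good, then $f(\mathcal T_w)\tau(\mathcal T_w)^2\le\rho^{r_2/5}$ at rate $\lambda_w$.*

*Proof.* We use induction from the bottom of $\mathcal T$, so assume all four claims for the proper descendants of $w$.

*Claim 1.* Suppose that two nodes $x,x'$ of one of these trees have the same image. Neither is an ancestor of the other. Let $y$ be their last common ancestor. At least one of them, say $x$, lies in $R(y')$ for a child $y'$ of $y$.

On the way from $y$ to $x'$, let $x''$ be the first node whose image lies in the image of $R(y')$. Let $e$ be its last edge and $\gamma$ its parent. The depth of $x''$ exceeds $r_5$, and $e$ is neither the edge $yy'$ nor an edge of $R(y')$.

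By Claim 2 and (G), the kernel nodes of $y'$ that lie a multiple of $r_1$ levels below $y$ are reached from $y$ by chains of successors in $G-e$. All of $R(y')$ lies within distance $2r_4$ of these nodes or of $y$. So the image of $x''$ is in $U_{G-e}(\gamma)$, and $x''$ is terminal. This is a contradiction.

*Claim 3.* By Claims 1 and 2, (G), and (R2), every node of $\mathcal T_w$ has fewer than $J$ bad descendants exactly $r_1$ levels below it. So the path from $w$ to $z$ and the kernels attached to it contain at most $Q$ checkpoints. By Claim 2 they define a skeleton in $R(w,z)$. By (R1), $R(w,z)$ is small enough to be a witness, and it has at most $Qe^{Cr_1}$ frontier nodes. Claim 4 holds at those nodes, and
$$Qe^{Cr_1}\rho^{r_2/5}\ll\ell^{-2}.$$
Lemma 9 therefore applies with the rates $\lambda_w$ and $\lambda_w+\ell^{-2}$.

*Claim 2.* If $\mathcal T_w$ is sticky, so is $R(w)[r_4]$, and we are done. Otherwise let $z$ be a node that makes $w$ bad. It cannot lie $r_3$ or more levels below a frontier node $y$, since then
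$$h^{\lambda_w}(z,w)\le h^{\lambda_y}(z,y)\le2\theta.$$
So $z$ is in the kernel or fewer than $r_3$ levels below the frontier. Apply Lemma 9 to the frontier of $w$, as above. The additional term is at most $\theta$, because frontier subtrees are not sticky. We get $h_{R(w)}(z,w)>\theta$. As in Claim 3, $R(w)$ is a witness for the path to $z$. Both assertions follow.

*Claim 4.* Call $y\in\mathcal T_w$ *heavy* if the sum of $h^{\lambda_y}(z,y)$, over $z$ at least $r_2$ levels below $y$, exceeds $\rho^{r_2/2}$. By Claim 3, a heavy node is suspect in the image of $\mathcal T_y$. By (G) and (R2), every node has fewer than $J$ heavy descendants exactly $r_1$ levels below it.

Start from $w$ and repeatedly pass to such descendants. This gives a set $Y$ of at most $Q$ nodes. Each $z\in\mathcal T_w$ lies either within $r_1+r_2$ levels below a node of $Y$, or at least $r_2$ levels below a non-heavy node that is $r_1$ levels below a node of $Y$. If $w$ is good, then at rate $\lambda_w$,
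$$f(\mathcal T_w)\le\chi_{\mathcal T_w}(r_3,r_4)+\sum_{z\text{ at least }r_3\text{ levels below }w}h(z,w)\le\theta+2\theta Qe^{Cr_2}+Qe^{Cr_1}\rho^{r_2/2}.$$
This is at most $\rho^{2r_2/5}/4$. By (5), $\tau(\mathcal T_w)\le2M$, and the claim follows. ∎

### F. Putting It All Together

*Proof of Theorem 1.* The process from full infection is the union of the processes started from single vertices. We treat these in three groups.

*Tree components.* With high probability they have $O(\log n)$ vertices (Appendix A). On such a component the process dies in each time unit with probability $n^{-O(1)}$. So all of them are healthy by time $n^C$, with high probability.

*Other vertices that have a scale.* By Lemma 14 we may assume that they are all regular. Let $v$ have scale $g$. Run the process from the root of its stopped tree until a terminal node is hit.

Up to that time it dominates the process on $G$ started from $v$. To see this, keep one infected node above each infected vertex, and let the vertex use the recovery points and outgoing arrows of that node.

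Before a terminal node is hit, its parent must be reached, and this does not involve the descendants of the parent. By Claim 3 of Lemma 16, the probability of hitting a terminal node is at most
$$\sum_{\gamma\text{ from }v,\ |\gamma|=\ell-1}\hat h_G(\gamma)+\sum_{(\gamma,e)\text{ closing, from }v}\hat h_{G-e}(\gamma).$$
Sum over all $v$ of scale $g$ and take expectations. By Lemma 11, the first term gives at most $e^{Cg}\rho^{\ell-1}$ if $g<g_{\max}$, and at most $C_Kn\rho^{\ell-1}$ if $g=g_{\max}$. Both are at most $e^{-g}$, since $n\le e^{2Kg_{\max}}$. By Lemma 15 the second term gives at most $e^{-cr_5}$.

The stopped tree has a terminal node, because otherwise the component of $v$ would be a tree. Its diameter is at most $2K\log n$. So, while the process is alive, it hits a terminal node in each time interval of length $2K\log n$ with probability $n^{-O(K)}$. For large $C$, it survives until time $n^C$ without such a hit with probability at most $n^{-2}$.

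*Vertices for which $B(v,g_0)$ contains a cycle.* Their number is tight. Their neighborhoods converge to those of a cycle with finitely many independent Galton–Watson trees attached (Appendix A). By Lemma 8 each attached tree has $\tau<\infty$.

By Jensen's inequality, a fully infected attached tree that receives no input sends no infection to the cycle with probability at least $e^{-\lambda\tau}$. Hence, given the graph and from any state, there is a fixed positive probability that the cycle is healthy forever after one more time unit. Only finitely many infections enter the trees, and each of them dies out. So the range and the duration of the process from these vertices are tight.

Adding the bounds over all scales, for a constant $C$ that does not depend on $g_0$,
$$\limsup_{n\to\infty}\mathbb P(t_n>n^C)\le\sum_{g\ge g_0}3e^{-cK^{-4}g}.$$
Let $g_0\to\infty$. This proves $\lambda_c^-\ge\lambda_1$, and (2) gives (1). ∎

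## IV. Conclusion

The survival threshold of the limiting tree separates polynomial from exponential extinction times on the configuration model. The polynomial bound cannot in general be replaced by a logarithmic one [8]. Our proof does not identify the exponent, and it says nothing about $\lambda=\lambda_1$. Both questions would need a quantitative form of Theorem 2.

## Appendix

### A. Standard Facts on the Configuration Model

Let $\bar d$ be the mean of $\mu$. With high probability the degrees are *typical*: their sum is $N=n\bar d(1+O(n^{-1/3}))$, the sum of their squares is $O(n)$, and their maximum is at most $\log^2n$. We use the following standard consequences of breadth-first exploration.

*Balls.* The exploration is dominated by a branching process with exponential tails, and two given half-edges are matched with probability $O(1/n)$. Hence, for $r\le3g_{\max}$ and $R\ge r$,
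$$\mathbb E|B(y,r)|^q\le C_qe^{Cqr},\qquad\mathbb E\big[|B(y,r)|^q;\ B(y,R)\text{ has a cycle}\big]\le C_qe^{C(qr+R)}/n.$$
Since $n\le e^\ell$ at the top scale, (4) follows.

Also, all balls of radius $3g_{\max}$ have size at most $n^{1/100}$, except with probability $e^{-n^c}$. Every count in this paper is at most $e^{\log^2n}$, so this exception does not affect our expectations.

*Tree components.* The number of unmatched half-edges in the exploration has positive drift, since $m>1$. After $j\le n^{2/3}$ steps it exceeds $cj$, unless the exploration has already ended, except with probability $e^{-cj}$. A set of $cn^{2/3}$ half-edges contains a matched pair except with probability $o(1/n)$. So with high probability no tree component has more than $C\log n$ vertices.

*Short cycles.* The expected number of cycles of any fixed length is bounded. Exploring outward from such a cycle gives, in the limit, an independent Galton–Watson tree on each remaining half-edge.

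### B. Counting Witnesses

*Proof of Lemma 11.* Let $r=2g+1$. Let $\Gamma$ range over rooted trees with $O(\log n)$ vertices and a distinguished path from the root. Let $F(H,\Gamma)\in[0,1]$ be increasing in the tree $H\supseteq\Gamma$. Let $\hat F(\Gamma)$ be its maximum over subtrees $H$ of $G$ that lie within $H$-distance $r$ of $\Gamma$. We claim that, up to the negligible exception of Appendix A,
$$\mathbb E\sum_{\Gamma\subseteq G}\hat F(\Gamma)\le Cn\,\mathbb E\sum_{\Gamma\subseteq\mathbb T,\text{ rooted at }o}F(\mathbb T,\Gamma).\tag{8}$$

By monotonicity we may take $H$ maximal. It has size at most $S=n^{1/50}$. At a vertex at distance less than $r$ from $\Gamma$, every half-edge either belongs to $H$ or is matched to a half-edge at a vertex of $H$. Call a matched pair of the second kind a *collision*.

Record the shape of $H$, the degrees of its vertices, and the $s$ collisions. The expected number of copies of this record in $G$ is at most a constant times a product of the following factors:

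- $n\mu_k$ for a root of degree $k$;
- $nk\mu_k/(N-2S)=p_{k-1}(1+O(n^{-1/3}))$ for each other vertex of degree $k$;
- $1/(N-2S)$ for each collision.

This is at most $Cn(2/N)^s$ times the probability that $\mathbb T$ contains the shape with these degrees, where the colliding half-edges lead to unexamined subtrees.

Given $\mathbb T$ and $\Gamma$, the record is determined by the positions of the colliding half-edges in breadth-first order. There are at most $S^{2s}$ choices. Also $F(H,\Gamma)\le F(\mathbb T,\Gamma)$. Summing over $s$ proves (8).

If the ball of radius $2g$ around the root contains a cycle, there is at least one collision. Let $X$ be the size of the $r$-neighborhood of $\Gamma$ in $\mathbb T$. The first collision can be placed in at most $X^2$ ways. So for such roots, (8) holds with the factor $n$ removed and $F$ replaced by $FX^2$.

For the last claim of the lemma, take $\Gamma$ to be a single vertex and $F$ the indicator of stickiness, and use (6).

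For the first two claims, let $F(H,\Gamma)$ be the larger of the two infection probabilities along $\gamma$ if $\Gamma$ is a skeleton for $\gamma$ in $H$, and $0$ otherwise. Call $\mathbb T$ *tame* if every vertex of depth at most $\ell$ has

- an $r$-ball of size at most $e^{Cg}$, and
- fewer than $J'$ descendants $r_1$ levels below it whose subtrees are in $\mathcal B$.

These subtrees are independent. By (6) and the moment bounds for generation sizes, the second condition fails at a given vertex with probability at most $C_{J'}e^{-cJ'r_2}$. High moments handle the first condition. So for any $A$ we can choose $J'$ such that $\mathbb T$ is tame except with probability $C_Ae^{-A\ell}$.

In a tame tree, each checkpoint of a skeleton has at most $J'$ candidates at the next checkpoint level, and there are only $K^7$ such levels. So each $\gamma$ has at most $C_K$ skeletons, and $X\le e^{Cg}$. Lemma 7 now gives both bounds for tame trees.

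For any tree, both sums are at most $|\mathbb T[2\ell]|^{Q+3}$. By Cauchy–Schwarz, the trees that are not tame contribute at most $C_K\rho^\ell$ when $A$ is large. ∎
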